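\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Asymptotics for Common Ancestors\\ in the Two-Parent Wright--Fisher Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a population of constant size $n$ in which every individual picks two parents at random from the previous generation. Let $T_n$ be the number of generations back to the most recent common ancestor of everybody alive, and let $U_n$ be the number of generations back to the \emph{identical ancestors point}, where each individual is an ancestor of everybody or of nobody. Chang proved in 1999 that $T_n\sim\log_2 n$ and $U_n\sim(1+\zeta)\log_2 n$ in probability, where $\zeta\approx0.77$.

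We determine both distributions up to an error that vanishes as $n\to\infty$. The time $T_n$ is concentrated on two explicit consecutive values, which lie at $\log_2n+\log^*n+O(1)$, where $\log^*$ is the iterated logarithm. The time $U_n$ has discretized Gumbel fluctuations around $(1+\zeta)\log_2n+\log_2\ln n$, and it has limiting distributions only along subsequences.
\end{abstract}

\section{Introduction}

How far back must one go to find a person from whom everybody alive is descended? The basic model for this question is the two-parent Wright--Fisher model of Chang~\cite{Chang}. Generations are discrete and have $n$ individuals each. Every individual chooses two parents from the previous generation, uniformly at random and with replacement, and all choices are independent. A \emph{common ancestor} is an individual from whom all $n$ members of the present generation descend. We write $T_n$ for the smallest $t$ such that a common ancestor lived $t$ generations ago. We write $U_n$ for the smallest $t$ such that everybody who lived $t$ generations ago is either a common ancestor or has no descendant in the present generation.

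\paragraph{Related Work}
Let $(Z_r)_{r\ge0}$ be the Galton--Watson process with $Z_0=1$ and Poisson offspring distribution of mean $2$. Its extinction probability $q\approx0.2032$ solves $q=e^{2(q-1)}$. Set
\[
\gamma=2q\approx0.4064\qquad\text{and}\qquad\zeta=-1/\log_2\gamma\approx0.7698 .
\]
Chang~\cite{Chang} compared the early descendants of an individual with $(Z_r)$ and proved that
\begin{equation}\label{eq:chang}
\frac{T_n}{\log_2n}\to1\qquad\text{and}\qquad\frac{U_n}{\log_2n}\to1+\zeta\qquad\text{in probability},
\end{equation}
see also the discussion~\cite{Discussion}. His simulations suggest that $T_n$ is far more concentrated than \eqref{eq:chang} shows. Later work treats structured populations~\cite{Rohde}, the Moran model~\cite{Linder}, the number of lines leading to a given ancestor~\cite{DMZ}, and the relation to genetic ancestry~\cite{MatsenEvans,GravelSteel}. Brunet and Derrida~\cite{BrunetDerrida} recover the constants in \eqref{eq:chang} by a non-rigorous argument, in which a log-periodic function already appears. To our knowledge, \eqref{eq:chang} has remained the best result on $T_n$ and $U_n$, and the second order terms, the size of the fluctuations and the limiting distributions have been open.

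Our approach comes from rumor spreading. Panagiotou and Reisser~\cite{PR} determined the runtime distribution of the protocol \emph{pull} on the complete graph. Their key idea is that the randomness of the whole process can be reduced to the martingale limit of a branching process that describes the first rounds. Afterwards the uninformed fraction is squared in each round, almost deterministically, until about $\sqrt n$ vertices are left, and these disappear at once. Related analyses exist for \emph{push}~\cite{DPR} and for consensus protocols~\cite{BeckerPanagiotou}.

Two results on sparse random graphs are close in spirit to ours. Riordan and Wormald~\cite{RiordanWormald} determine the diameter through the vertices whose neighborhoods stay thin for unusually long. The same mechanism is behind Chang's constant $\zeta$ and our result on $U_n$. Repeated logarithms govern the largest neighborhoods of fixed radius, see Frieze and Raut~\cite{FriezeRaut}.

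\paragraph{Results}
Let $W=\lim_{r\to\infty}2^{-r}Z_r$ be the martingale limit, so that $\E[W]=1$ and $P(W=0)=q$. Our first result gives the distribution of $T_n$ in terms of $W$.

\begin{theorem}\label{thm:T}
Let $p_{n,t}=\E\big[\exp\big(-ne^{-2^tW/n}\big)\big]$. Then, as $n\to\infty$,
\[
\sup_{t\in\N}\big|P(T_n>t)-\exp(-np_{n,t})\big|=o(1).
\]
\end{theorem}

The place where this distribution sits can be made explicit. Write $g^{(r)}$ for the $r$-th iterate of $g(y)=\ln(1+y/2)$, and set
\[
S(y)=\lim_{r\to\infty}2^rg^{(r)}(y)\qquad\text{and}\qquad\tau_n=\log_2n+\log_2S(\ln n).
\]
We will see that $S(\ln n)$ is the number $s$ with $\E[e^{sW}]=n$. Let $\log^*n$ be the number of times that $\ln$ must be applied to $n$ to reach a value at most $1$. We write \emph{whp} for ``with probability $1-o(1)$''.

\begin{corollary}\label{cor:T}
Let $\eps>0$ be fixed.
\begin{itemize}
\item[a)] Whp $\lceil\tau_n-\eps\rceil\le T_n\le\lceil\tau_n+\eps\rceil$.
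\item[b)] Both $\tau_n$ and $\E[T_n]$ are equal to $\log_2n+\log^*n+O(1)$.
\item[c)] Whp the number $M_n$ of common ancestors who lived exactly $T_n$ generations ago satisfies
\[
\big|\log_nM_n-\big(1-2^{\tau_n-T_n}\big)\big|\le\eps .
\]
\item[d)] Along some subsequence $T_n$ takes each of two values with probability $1/2+o(1)$.
\end{itemize}
\end{corollary}

Thus $T_n-\log_2n$ tends to infinity, although no simulation could show this: $\tau_n-\log_2n$ is about $0.9$ for $n=4000$ and about $1.2$ for $n=10^9$. If $\tau_n$ stays away from the integers, then whp $T_n=\lceil\tau_n\rceil$, and the number of most recent common ancestors is a positive power of $n$.

For $U_n$ we need two more ingredients. First, Biggins and Bingham~\cite{BigginsBingham} showed that on $(0,\infty)$ the variable $W$ has a density of the form $x^{1/\zeta-1}(V(x)+o(1))$ as $x\downarrow0$, where $V$ is continuous and positive and $V(2x)=V(x)$; see also~\cite[Sec.~1.3]{FW}. By integration there is a continuous, positive and $1$-periodic function $\chi$ such that
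\begin{equation}\label{eq:left}
P(0<W\le x)=(1+o(1))F(x)\quad\text{as }x\downarrow0,\qquad\text{where }F(x)=x^{1/\zeta}\chi(\log_2x).
\end{equation}
Second, let $e_i$ be the probability that a Galton--Watson process with offspring distribution $\Bin(2,q)$ survives for $i$ generations. Then $e_0=1$ and $e_{i+1}=\gamma e_i(1-qe_i/2)$. In particular $e_i\le\gamma^i$, and so
\begin{equation}\label{eq:theta}
\theta:=\lim_{i\to\infty}\gamma^{-i}e_i=\prod_{i\ge0}(1-qe_i/2)\approx0.844
\end{equation}
is positive. Let $\Gamma$ be a standard Gumbel variable, that is, $P(\Gamma\le x)=\exp(-e^{-x})$.

\begin{theorem}\label{thm:U}
Let $\nu_n=(1+\zeta)\log_2n+\log_2\ln n$. Then, as $n\to\infty$,
\[
\sup_{t\in\N}\left|P(U_n\le t)-P\left(\left\lceil\nu_n+\frac{\Gamma+\ln\big(\theta\,\chi(\log_2n+\log_2\ln n)\big)}{\ln(1/\gamma)}\right\rceil\le t\right)\right|=o(1).
\]
\end{theorem}

The factor $\theta$ is present because the last individuals who are ancestors of some but not all of the population come in clusters. As for \emph{pull}, the rounding prevents convergence.

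\begin{corollary}\label{cor:U}
Let $(n_i)_{i\in\N}$ be an increasing sequence along which the fractional parts of $\nu_{n_i}$ and of $\log_2n_i+\log_2\ln n_i$ converge to $x$ and $y$, respectively. Then, in distribution,
\[
U_{n_i}-\lfloor\nu_{n_i}\rfloor\to\left\lceil x+\frac{\Gamma+\ln(\theta\chi(y))}{\ln(1/\gamma)}\right\rceil .
\]
There is no sequence of integers $(c_n)_{n\in\N}$ such that $U_n-c_n$ converges in distribution.
\end{corollary}

\paragraph{Outline}
An individual fails to descend from $v$ exactly if both of its parents do. Hence the expected fraction of non-descendants of $v$ is squared in each generation, like the uninformed fraction under \emph{pull}. Following the idea of~\cite{PR}, we expect $v$ to become a common ancestor after about $\log_2n+\log_2\ln n-\log_2W$ generations, where $W$ measures the early growth of its family.

The new difficulty is that $T_n$ and $U_n$ are the extremes of $n$ such times, all driven by the same pedigree. They are decided by events of probability about $1/n$, so we need the phases of the process with small \emph{relative} errors (Lemmas~\ref{lem:early} and~\ref{lem:cover}), and we must control the dependence. For $T_n$ the right tail of $W$ matters. The largest of $n$ copies of $W$ has order $2^{-\log^*n}\ln n$ (Lemma~\ref{lem:tail}), which cancels the term $\log_2\ln n$ and leaves $\log^*n$. We handle the dependence by negative association and a second moment estimate (Lemma~\ref{lem:moments}). For $U_n$ the left tail matters, and we show that the slowly growing families form a subcritical branching process when time is read backwards (Lemma~\ref{lem:slow}).

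Subsections~\ref{ss:T}--\ref{ss:corU} derive the results from these lemmas. The lemmas are proved in Subsections~\ref{ss:early}--\ref{ss:slow}.

\section{Proofs}

Given $t$, we call the generations $V_0,V_1,\dots$ in forward order, with $V_t$ the present one. Each member of $V_s$ has two \emph{slots}, which point to independent uniform members of $V_{s-1}$. For $A\subseteq V_s$ let $D_r(A)\subseteq V_{s+r}$ be the set of descendants of $A$ after $r$ generations, with $D_0(A)=A$. We write $D_r(v)=D_r(\{v\})$ and $G_r(v)=|D_r(v)|$. Set
\[
N_t=|\{v\in V_0:G_t(v)=n\}|\qquad\text{and}\qquad I_t=|\{v\in V_0:0<G_t(v)<n\}|.
\]
The present-day descendants of an individual are the union of those of its children. Hence $T_n\le t$ if and only if $N_t>0$, and $U_n\le t$ if and only if $I_t=0$. Given $D_0(A),\dots,D_r(A)$, in distribution
\begin{equation}\label{eq:step}
|D_{r+1}(A)|=\Bin\big(n,\,1-(1-|D_r(A)|/n)^2\big).
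\end{equation}
Throughout, $n$ is large and
\[
\ell=\ln n,\qquad k=\lceil21\log_2\ell\rceil,\qquad B=2^k\in[\ell^{21},2\ell^{21}),\qquad L=\ell^{24}.
\]
A quantity is \emph{negligible} if it is $n^{-\omega(1)}$. An event holds \emph{with overwhelming probability} (wop) if its complement has negligible probability. All estimates are uniform in the parameters within their stated ranges.

For $\ell^2\le b\le n/2$ and $|D_r(A)|\ge b$, the mean in \eqref{eq:step} is at least $3b/2$. So by Chernoff's bound
\begin{equation}\label{eq:persist}
P\big(|D_{r+1}(A)|<b\ \big|\ |D_r(A)|\ge b\big)\ \text{ is negligible},
\end{equation}
and the same holds for $(Z_r)$.

\subsection{Proof of Theorem \ref{thm:T}}\label{ss:T}

The first lemma compares small families with the branching process. Fix $m\in\N$ and distinct individuals $u,v$ of the same generation. Write $\mathbf G(u)=(G_r(u))_{0\le r\le m}$ and $\mathbf Z=(Z_r)_{0\le r\le m}$. Such a sequence is \emph{small} if its sum is at most $L$. We say that $u$ and $v$ \emph{meet} if $D_r(u)\cap D_r(v)\neq\emptyset$ for some $r\le m$. A \emph{collision} is a member of $D_r(\{u,v\})$, $1\le r\le m$, both of whose slots point into $D_{r-1}(\{u,v\})$. Let $\kappa$ be the number of collisions.

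\begin{lemma}\label{lem:early}
Let $\mathbf z$ and $\mathbf z'$ be small.
\begin{itemize}
\item[a)] $P(\mathbf G(u)=\mathbf z)=(1+O(L^2/n))P(\mathbf Z=\mathbf z)$.
\item[b)] $P(\mathbf G(u)=\mathbf z,\ \mathbf G(v)=\mathbf z',\ u\text{ and }v\text{ do not meet})=(1+O(L^2/n))P(\mathbf Z=\mathbf z)P(\mathbf Z=\mathbf z')$.
\item[c)] Given the sets $D_r(\{u,v\})$, $0\le r\le m$, of total size at most $2L$, the probability that $\kappa\ge i$ is at most $(4L^2/n)^i$.
\item[d)] For $r\le m$, every member of $D_r(u)\cap D_r(v)$ is a collision or descends from one.
\end{itemize}
\end{lemma}

The second lemma describes everything that happens once a family has polylogarithmic size. Given $r$, we say that $A$ \emph{covers} if $|D_r(A)|=n$, and we set $\lambda(A)=n\exp(-2^r|A|/n)$.

\begin{lemma}\label{lem:cover}
Let $2\le r\le10\ell$, and let $A,A'$ be disjoint subsets of one generation with sizes in $[\ell^{20},n^{1/3}]$.
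\begin{itemize}
\item[a)] $P(A\text{ covers})=(1+O(\ell^{-5}))e^{-\lambda(A)}+n^{-\omega(1)}$.
\item[b)] $P(A\text{ and }A'\text{ both cover})=(1+O(\ell^{-5}))e^{-\lambda(A)-\lambda(A')}+n^{-\omega(1)}$.
\item[c)] If $2^r|A|\ge4n\ell$, then $P(A\text{ does not cover})=o(1/n)$.
\end{itemize}
\end{lemma}

Here and below $n^{-\omega(1)}$ stands for a negligible term of either sign. The third lemma concerns unusually large families. Set $s_n=S(\ell)$ and $x_n=\ell/s_n$.

\begin{lemma}\label{lem:tail}
Let $a$ range over a compact subset of $(0,\infty)$, and let $|A|\le2$ and $r\ge0$.
\begin{itemize}
\item[a)] $\E[e^{sW}]<\infty$ for all $s$, and $\log_2s_n=\log^*n+O(1)$. In particular $x_n\to\infty$.
\item[b)] $P(W\ge ax_n)=n^{-a+o(1)}$ and $P\big(|D_r(A)|\ge ax_n2^r\big)\le n^{-a+o(1)}$.
\item[c)] Wop each of $W$, $2^{-r}Z_r$ and $2^{-r}|D_r(A)|$ is at most $\ell^2$.
\end{itemize}
\end{lemma}

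For $v\in V_0$ let $\cC_v$ be the event that $G_t(v)=n$. Let $\cG$ be the $\sigma$-algebra generated by the slots of $V_2,\dots,V_t$. By symmetry $\pi=P(\cC_v\mid\cG)$ does not depend on $v$. The three lemmas above lead to the following moment estimates.

\begin{lemma}\label{lem:moments}
Let $|t-\tau_n|\le2$, $a=2^{\tau_n-t}$ and $p=p_{n,t}$. Then $p=n^{-a+o(1)}$, and for distinct $u,v\in V_0$
\[
\E[\pi]=(1+O(\ell^{-5}))p,\qquad P(\cC_u\cap\cC_v)\ge(1-O(\ell^{-5}))p^2,\qquad \E[\pi^2]\le p^2+O\big(\ell^{-5}(p^2+n^{-2})\big).
\]
\end{lemma}

We now prove the theorem, first for $|t-\tau_n|\le2$. A family of random variables is \emph{negatively associated} if any two nondecreasing functions of disjoint subfamilies have nonpositive covariance. When balls are thrown independently into bins, the indicators of the events ``ball $i$ lands in bin $j$'' are negatively associated, and so are nondecreasing functions of disjoint sets of these indicators~\cite{JoagDev,DubhashiRanjan}. We take the $2n$ slots of $V_1$ as balls and $V_0=\{1,\dots,n\}$ as bins. Given $\cG$, the indicator $X_v$ of $\cC_v$ is a nondecreasing function of the content of bin $v$. Hence $X_1,\dots,X_n$ are negatively associated given $\cG$. In particular
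\[
\Delta:=\pi^2-P(\cC_1\cap\cC_2\mid\cG)\ge0 .
\]

The next step is a form of Newman's inequality~\cite{Newman}. Condition on $\cG$ and write $X_i^*=\max_{j<i}X_j$. Both $X_i^*$ and $\sum_{j<i}X_j-X_i^*$ are nondecreasing in $X_1,\dots,X_{i-1}$, so $-(i-1)\Delta\le\Cov(X_i,X_i^*)\le0$. The conditional probabilities $P_i$ of $X_1=\dots=X_i=0$ satisfy $P_i=(1-\pi)P_{i-1}+\Cov(X_i,X_i^*)$. Therefore
\begin{equation}\label{eq:newman}
\big|P(N_t=0\mid\cG)-(1-\pi)^n\big|\le n^2\Delta .
\end{equation}

Suppose that $np\le\ell$. By Lemma~\ref{lem:moments}, both $n^2\E[\Delta]$ and $\Var(n\pi)$ are $O(\ell^{-3})$, and $n\pi-np\to0$ in probability. Taking expectations in \eqref{eq:newman} gives $P(N_t=0)=e^{-np}+o(1)$.

Suppose that $np>\ell$. Since $\Delta\ge0$, we have $\Var(N_t)\le\E[N_t]+\Var(n\pi)$. Lemma~\ref{lem:moments} and Chebyshev's inequality yield
\begin{equation}\label{eq:cheb}
P\big(N_t\notin[np/2,2np]\big)=O\big((np)^{-1}+\ell^{-5}\big).
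\end{equation}
So $P(N_t=0)$ and $e^{-np}$ are both $o(1)$.

Finally, let $t_-=\lceil\tau_n\rceil-2$ and $t_+=\lceil\tau_n\rceil+1$. By Lemma~\ref{lem:moments},
\begin{equation}\label{eq:ends}
np_{n,t_-}\le n^{-1+o(1)}\qquad\text{and}\qquad np_{n,t_+}\ge n^{1/2-o(1)} .
\end{equation}
Both $P(T_n>t)$ and $\exp(-np_{n,t})$ are nonincreasing in $t$. They are thus $1-o(1)$ for all $t\le t_-$ and $o(1)$ for all $t\ge t_+$, which completes the proof.\qed

\subsection{Proof of Corollary \ref{cor:T}}\label{ss:corT}

We may assume that $\eps<1/2$. For $|t-\tau_n|\le2$, Lemma~\ref{lem:moments} gives $np_{n,t}=n^{1-a+o(1)}$ with $a=2^{\tau_n-t}$. This tends to $0$ for $t=\lceil\tau_n-\eps\rceil-1$ and to infinity for $t=\lceil\tau_n+\eps\rceil$. So a) follows from Theorem~\ref{thm:T}.

The claim on $\tau_n$ in b) is Lemma~\ref{lem:tail}a). By \eqref{eq:ends} we have $P(T_n\le t_-)\le\E[N_{t_-}]\le n^{-1+o(1)}$, and so $\E[T_n]\ge t_--o(1)$. By \eqref{eq:cheb} we have $P(T_n>t_+)=O(\ell^{-5})$. Split the last $it_+$ steps of the pedigree into $i$ independent blocks of length $t_+$. If in some block one individual is an ancestor of the whole last generation of that block, then it is a common ancestor. Hence $P(T_n>it_+)\le P(T_n>t_+)^i$, and $\E[T_n]\le t_++O(\ell^{-4})$.

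For c) it suffices to consider each of the boundedly many $t$ with $|t-\tau_n|\le2$. If $T_n=t$, then $M_n=N_t\ge1$. By Markov's inequality, whp $N_t\le n^{1-a+\eps}$. If $1-a\le\eps$, then $N_t\ge1$ already gives $N_t\ge n^{1-a-\eps}$. Otherwise this bound holds whp by \eqref{eq:cheb}.

For d), fix a large $t$ and let $n$ increase through the range $|t-\tau_n|\le2$. Then $np_{n,t}$ starts at a large value and ends near $0$. For $w\le\ell^2$, replacing $n$ by $n+1$ changes $ne^{-2^tw/n}$ by a factor $1+O(n^{-1/2})$. By Lemma~\ref{lem:tail}c) it therefore changes $p_{n,t}$ by a factor $1+o(1)$ and a negligible term. So $np_{n,t}=\ln2+o(1)$ for some $n$ in this range. For this $n$ we have $P(T_n\le t)=1/2+o(1)$, and the claim follows from a).\qed

\subsection{Proof of Theorem \ref{thm:U}}\label{ss:U}

Let $j=\lfloor\zeta\log_2n\rfloor$ and $m=j+k$. Note that $n\gamma^j=\Theta(1)$ and that $F(2x)=F(x)/\gamma$. For $y>0$ set
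\[
Q(y)=|\{v\in V_0:0<G_m(v)\le yB\}|\qquad\text{and}\qquad\mu(y)=nF(2^{-j}y)=n\gamma^jF(y).
\]
So $Q(y)$ counts the families that are still alive, but small, after $m$ generations.

\begin{lemma}\label{lem:slow}
Uniformly for $y$ in a compact subset of $(0,\infty)$,
\[
\E[Q(y)]=\mu(y)+o(1)\qquad\text{and}\qquad P(Q(y)=0)=e^{-\theta\mu(y)}+o(1).
\]
\end{lemma}

Fix $C>0$ and let $|t-\nu_n|\le C$. Set $y=2^{j-t}n\ell$, so that $y=\Theta(1)$, and $r=t-m\in[2,10\ell]$. For $v\in V_0$ define $w(v)$ by $G_m(v)=w(v)yB$. Then the set $A=D_m(v)$ satisfies
\[
2^r|A|=w(v)n\ell\qquad\text{and}\qquad\lambda(A)=n^{1-w(v)} .
\]
Fix $\eps\in(0,1/2)$. We condition on $D_m(v)$ and distinguish three cases.
\begin{itemize}
\item If $w(v)>4$, we apply Lemma~\ref{lem:cover}c) to a subset of $A$ of size $\lceil4yB\rceil$. It shows that $G_t(v)=n$ with probability $1-o(1/n)$.
\item If $1+\eps<w(v)\le4$, then $G_t(v)=n$ with probability $1-o(1)$, by Lemma~\ref{lem:cover}a).
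\item If $\eps<w(v)\le1-\eps$, then $0<G_t(v)<n$ with probability $1-o(1)$, by Lemma~\ref{lem:cover}a) and \eqref{eq:persist}.
\end{itemize}
The expected number of $v$ in the last two cases is at most $\E[Q(4y)]=O(1)$. Hence whp the stated outcome occurs for all $v$ in all three cases. Individuals with $w(v)=0$ do not contribute to $I_t$. It follows that
\[
P\big(Q((1+\eps)y)=0\big)-o(1)\le P(I_t=0)\le P\big(Q((1-\eps)y)=0\big)+\E[Q(\eps y)]+o(1).
\]
We apply Lemma~\ref{lem:slow} and let $\eps\to0$. Since $F$ is continuous and $F(0+)=0$, we obtain $P(U_n\le t)=e^{-\theta\mu(y)}+o(1)$. As $t$ is an integer and $2^{-1/\zeta}=\gamma$,
\[
\mu(y)=nF(2^{-t}n\ell)=\gamma^{t-\nu_n}\chi(\log_2n+\log_2\ell).
\]
In other words,
\begin{equation}\label{eq:xi}
P(U_n\le t)=\exp\big(-\gamma^{t-\xi_n}\big)+o(1),\qquad\text{where }\ \xi_n=\nu_n+\frac{\ln(\theta\chi(\log_2n+\log_2\ell))}{\ln(1/\gamma)} .
\end{equation}
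The main term equals $P(\lceil\xi_n+\Gamma/\ln(1/\gamma)\rceil\le t)$. Both sides are monotone in $t$, the difference $\xi_n-\nu_n$ is bounded, and $C$ was arbitrary. So \eqref{eq:xi} holds uniformly in all $t$.\qed

\subsection{Proof of Corollary \ref{cor:U}}\label{ss:corU}

The first claim follows from \eqref{eq:xi}, since $\chi$ is continuous and $1$-periodic. If $U_n-c_n$ converged in distribution, then by \eqref{eq:xi} the sequence $\xi_n-c_n$ would converge to a finite limit. But $\xi_n\to\infty$ and $\xi_{n+1}-\xi_n\to0$, so every point of $[0,1]$ is a limit point of the fractional parts of $\xi_n$. This is a contradiction.\qed

\subsection{Proof of Lemma \ref{lem:early}}\label{ss:early}

Let $A,A'$ be disjoint subsets of one generation, of sizes $z,z'\le L$. An individual of the next generation has a parent in $A$ and none in $A'$ with probability
\[
\alpha=\Big(1-\frac{z'}n\Big)^2-\Big(1-\frac{z+z'}n\Big)^2=\frac{2z}n\Big(1-\frac{z+2z'}{2n}\Big).
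\]
Define $\alpha'$ symmetrically. For $i,i'\le L$, the probability that $D_1(A)$ and $D_1(A')$ are disjoint and have sizes $i$ and $i'$ is
\[
\frac{n!\,\alpha^i(\alpha')^{i'}}{i!\,i'!\,(n-i-i')!}\Big(1-\frac{z+z'}n\Big)^{2(n-i-i')}
=\frac{e^{-2z}(2z)^i}{i!}\cdot\frac{e^{-2z'}(2z')^{i'}}{i'!}\cdot\exp\Big(O\Big(\frac{(z+z'+i+i')^2}n\Big)\Big).
\]
The first two factors on the right are transition probabilities of $(Z_r)$. We multiply this identity over the $m$ steps. Since $\mathbf z$ and $\mathbf z'$ are small, the errors in the exponent add up to $O(L^2/n)$, which proves b). Taking $A'=\emptyset$ proves a).

For c), write $D_r=D_r(\{u,v\})$. Fixing these sets imposes a separate condition on the two slots of each individual, so different individuals remain independent. With $z=|D_{r-1}|$, a member of $D_r$ is then a collision with probability
\[
\frac{(z/n)^2}{2z/n-(z/n)^2}\le\frac zn\le\frac{2L}n .
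\]
There are at most $2L$ candidates, and a union bound over the $i$-subsets gives c).

For d), let $w\in D_r(u)\cap D_r(v)$. One slot of $w$ points into $D_{r-1}(u)$, and one points into $D_{r-1}(v)$. If these are different slots, then $w$ is a collision. Otherwise $w$ has a parent in $D_{r-1}(u)\cap D_{r-1}(v)$, and we repeat the argument with that parent. This stops at a collision because $u\ne v$.\qed

\subsection{Proof of Lemma \ref{lem:cover}}\label{ss:cover}

\paragraph{The deterministic phase.}
Let $\ell^{20}\le|A|\le2n^{1/3}$ and $R_i=n-|D_i(A)|$. We claim that wop
\begin{equation}\label{eq:det}
R_i=(1+O(\ell^{-7}))\,n\exp(-2^i|A|/n)+O(n^{1/3})\qquad\text{for all }0\le i\le10\ell .
\end{equation}
This is the counterpart of \cite[Lem.~2.2]{PR}, with a negligible failure probability.

By Bernstein's inequality, a binomial variable $X$ satisfies $|X-\E[X]|\le\ell\sqrt{\Var(X)}+\ell^2$ with probability at least $1-2e^{-\ell^2/4}$. We may thus assume that this bound holds in each of the first $10\ell$ steps. Write $R_i=ne^{-Y_i}$ and $y=2Y_i$. By \eqref{eq:step}, given the past, $R_{i+1}$ has distribution $\Bin(n,e^{-y})$. If $\ell^{20}/n\le y\le4\ell/5$, then
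\[
\Big|\frac{R_{i+1}}{ne^{-y}}-1\Big|\le\ell\sqrt{\frac{e^y-1}n}+\frac{\ell^2e^y}n=O\big(\ell^{-9}\min\{y,1\}\big),
\]
as one checks separately for $y\le1$ and $y>1$. In this range we therefore have $Y_{i+1}=(1+O(\ell^{-9}))\,2Y_i$. Moreover, $Y_0=(1+O(n^{-2/3}))|A|/n$.

Let $i^*$ be the first $i$ with $2^i|A|/n>3\ell/4$, and note that $i^*=O(\ell)$. By induction, $Y_i=(1+O(\ell^{-8}))2^i|A|/n$ for all $i<i^*$. This gives \eqref{eq:det} for these $i$. The conditional mean of $R_{i^*}$ is at most $n^{1/4+o(1)}$, so $R_{i^*}\le n^{1/3}$. If $R_i\le n^{1/3}$, then $R_{i+1}$ has conditional mean less than $1$, so also $R_{i+1}\le n^{1/3}$. Since $n\exp(-2^i|A|/n)\le n^{1/4}$ for $i\ge i^*$, the claim follows.

\paragraph{The last generations.}
Write $\lambda=\lambda(A)$ and $R=R_{r-1}$. By \eqref{eq:det}, wop $R=(1+O(\ell^{-7}))\sqrt{n\lambda}+O(n^{1/3})$. Given $D_{r-1}(A)$, the set $A$ covers with probability $(1-R^2/n^2)^n$. If $\lambda>\ell^2$, then this probability and $e^{-\lambda}$ are both negligible. If $\lambda\le\ell^2$, then $R^2/n=\lambda+O(\ell^{-5})$. This proves a).

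In b) we may assume that $\lambda$ and $\lambda'=\lambda(A')$ are at most $\ell^2$, as otherwise both sides are negligible by a). Define $R'$ and $R''$ like $R$, for the sets $A'$ and $A\cup A'$. The number of ordered pairs of parents that avoid $D_{r-1}(A)$ or avoid $D_{r-1}(A')$ is $R^2+(R')^2-(R'')^2$. So, given these two sets, $A$ and $A'$ both cover with probability
\[
\Big(1-\frac{R^2+(R')^2-(R'')^2}{n^2}\Big)^n .
\]
Since $A$ and $A'$ are disjoint, $n\exp(-2^{r-1}|A\cup A'|/n)=\sqrt{\lambda\lambda'}\le\ell^2$. Hence \eqref{eq:det} gives $R''=O(n^{1/3})$ wop, and b) follows as before.

In c), \eqref{eq:det} gives $R_{r-2}=O(n^{1/3})$ wop. Given such a value, $R_{r-1}$ is binomial with mean $O(n^{-1/3})$, so its second moment is $O(n^{-1/3})$ as well. The conditional mean of $R_r$ is this second moment divided by $n$. Markov's inequality gives $P(R_r>0)=O(n^{-4/3})$.\qed

\subsection{Proof of Lemma \ref{lem:tail}}\label{ss:tail}

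\paragraph{The cumulant generating function.}
Let $\psi(y)=2(e^y-1)$, which is the inverse of $g$. Since $\E[e^{yZ_{r+1}}\mid Z_r]=e^{\psi(y)Z_r}$, we have
\[
K_r(s):=\ln\E\big[\exp(s2^{-r}Z_r)\big]=\psi^{(r)}(2^{-r}s).
\]
For $y\ge0$ we have $(y/2)(1-y/4)\le g(y)\le y/2$. Hence $2^rg^{(r)}(y)$ decreases to its limit $S(y)$, and $S(1)>0$. For $0\le s\le S(1)$ we get $2^{-r}s\le g^{(r)}(1)$, that is, $K_r(s)\le1$. By Fatou's lemma, $K(s):=\ln\E[e^{sW}]$ is finite for these $s$.

The variable $2W$ is a sum of $Z_1$ independent copies of $W$, and so
\begin{equation}\label{eq:K}
K(2s)=2\big(e^{K(s)}-1\big).
\end{equation}
Thus $K$ is finite everywhere. It is smooth, increasing and convex, with $K(0)=0$ and $K'(0)=1$. From $g^{(r)}(K(s))=K(2^{-r}s)$ we obtain $S(K(s))=s$ for $s\ge0$. In particular $K(s_n)=\ell$.

By Jensen's inequality $K_r\le K$. For $y\ge0$, \eqref{eq:step} gives $\E[e^{y|D_{r+1}(A)|}\mid D_r(A)]\le e^{\psi(y)|D_r(A)|}$. Iterating this yields
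\begin{equation}\label{eq:mgf}
\E\big[\exp(s2^{-r}|D_r(A)|)\big]\le e^{|A|K_r(s)}\le e^{|A|K(s)}\qquad\text{for }s\ge0 .
\end{equation}
Markov's inequality with $s=1$ now proves c).

\paragraph{The size of $s_n$.}
Let $i$ be the first index with $\ln^{(i)}\ell<2$. Then $i=\log^*n+O(1)$ and $\ln^{(i)}\ell\in[\ln2,2)$. We have $g(z)\le\ln z$ for $z\ge2$, and $\ln(2z)\le2g(z)$ for $z>0$. By induction these inequalities give
\[
g^{(i')}(\ell)\le\ln^{(i')}\ell\le2g^{(i')}(\ell)\qquad\text{for all }i'\le i .
\]
So $g^{(i)}(\ell)\in[(\ln2)/2,2]$, and $s_n=2^iS(g^{(i)}(\ell))=\Theta(2^i)$. This completes a).

\paragraph{Upper bounds.}
By convexity, $K(cs/2)\ge cK(s/2)$ for $c\ge1$ and $s\ge0$. With \eqref{eq:K} this becomes $1+K(cs)/2\ge(1+K(s)/2)^c$. Hence for fixed $\eps\in(0,1)$
\begin{equation}\label{eq:steep}
K((1-\eps)s_n)=O(\ell^{1-\eps})\qquad\text{and}\qquad K((1+\eps)s_n)=\Omega(\ell^{1+\eps}).
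\end{equation}
We apply Markov's inequality with $s=(1-\eps)s_n$, using \eqref{eq:mgf} and $s_nx_n=\ell$. Both probabilities in b) are then at most $n^{-(1-\eps)a+o(1)}$, and $\eps$ is arbitrary.

\paragraph{The lower bound.}
Let $\rho=K''/(K')^2$. Differentiating \eqref{eq:K} twice gives
\[
\rho(2s)=\tfrac12\big(1+\rho(s)\big)e^{-K(s)} .
\]
If $M\ge1$ bounds $\rho$ on $[0,1]$, then by this identity it bounds $\rho$ on $[0,\infty)$. Consequently $\rho(s)\le Me^{-K(s/2)}\to0$ as $s\to\infty$.

Let $x=ax_n$. By convexity and \eqref{eq:steep},
\[
K'((1+\eps)s_n)\ge\frac{K((1+\eps)s_n)}{(1+\eps)s_n}=\omega(x_n).
\]
So there is $\sigma\in[0,(1+\eps)s_n]$ with $K'(\sigma)=(1+\eps)x$, and $\sigma\to\infty$ because $x\to\infty$. Consider the probability measure with density $e^{\sigma W-K(\sigma)}$. Under it, $W$ has mean $(1+\eps)x$ and variance $\rho(\sigma)K'(\sigma)^2=o(x^2)$. It therefore gives mass at least $1/2$ to the event $x\le W\le(1+2\eps)x$. We conclude that
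\[
P(W\ge x)\ge\tfrac12e^{K(\sigma)-\sigma(1+2\eps)x}\ge\tfrac12n^{-(1+\eps)(1+2\eps)a},
\]
which completes b).\qed

\subsection{Proof of Lemma \ref{lem:moments}}\label{ss:moments}

We have $a\in[1/4,4]$. Set $x=2^{-t}n\ell=ax_n$ and
\[
\varphi(w)=\exp\big(-ne^{-2^tw/n}\big)=\exp\big(-n^{1-w/x}\big),
\]
so that $p=\E[\varphi(W)]$. For fixed $\eps\in(0,1)$,
\[
e^{-1}P(W\ge x)\le p\le P\big(W\ge(1-\eps)x\big)+\exp(-n^\eps).
\]
Lemma~\ref{lem:tail}b) gives $p=n^{-a+o(1)}$. In particular, negligible terms can be absorbed into $O(\ell^{-5}p^2)$.

\paragraph{One family, and two families that do not meet.}
We use Lemma~\ref{lem:early} with $m=k$ and Lemma~\ref{lem:cover} with $r=t-k$. By Lemma~\ref{lem:tail}c), wop each of $\mathbf G(u)$, $\mathbf G(v)$ and $\mathbf Z$ has sum at most $2\ell^2B\le L$, and so is small. For $A\subseteq V_k$ we have $e^{-\lambda(A)}=\varphi(|A|/B)$. Hence
\begin{equation}\label{eq:phi}
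P(A\text{ covers})=(1+O(\ell^{-5}))\varphi(|A|/B)+n^{-\omega(1)}\qquad\text{whenever }|A|\le L .
\end{equation}
Indeed, for $|A|\ge\ell^{20}$ this is Lemma~\ref{lem:cover}a). For smaller $A$ both sides are negligible, since they are monotone in $|A|$ and $\varphi(1)$ is negligible. Lemma~\ref{lem:cover}b) extends to smaller sets in the same way. With $\tilde p=\E[\varphi(Z_k/B)]$, parts a) and b) of Lemma~\ref{lem:early} now give
\begin{equation}\label{eq:disjoint}
\begin{aligned}
P(\cC_u)&=(1+O(\ell^{-5}))\tilde p+n^{-\omega(1)},\\
P(\cC_u\cap\cC_v,\ u\text{ and }v\text{ do not meet})&=(1+O(\ell^{-5}))\tilde p^{\,2}+n^{-\omega(1)} .
\end{aligned}
\end{equation}

Next we replace $\tilde p$ by $p$. Given $Z_k$, the variable $BW-Z_k$ is a sum of $Z_k$ independent copies of $W-1$. There is a constant $C\ge1$ such that $\E[e^{s(W-1)}]\le e^{Cs^2}$ for $|s|\le1$. If $Z_k\le\ell^2B$, then Markov's inequality with $s=\pm1/(2C\sqrt B)$ shows that $|BW-Z_k|\le\ell^2\sqrt B$ except with probability $2e^{-\ell^2/(4C)}$. So wop $|W-Z_k/B|\le\ell^{-8}$.

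If $|w-w'|\le\ell^{-8}$, then $n^{1-w/x}$ and $n^{1-w'/x}$ differ by a factor $1+O(\ell^{-7})$. Distinguishing whether $n^{1-w/x}\le\ell^2$, we get $\varphi(w')=(1+O(\ell^{-5}))\varphi(w)+n^{-\omega(1)}$. Thus $\tilde p=(1+O(\ell^{-5}))p$. By \eqref{eq:disjoint}, this proves the claims on $\E[\pi]=P(\cC_u)$ and on $P(\cC_u\cap\cC_v)$.

\paragraph{Two families that meet.}
We show that
\begin{equation}\label{eq:meet}
P(\cC_u\cap\cC_v,\ u\text{ and }v\text{ meet})=O\big(n^{-1/10}(p^2+n^{-2})\big).
\end{equation}
By \eqref{eq:phi} we may assume, up to a negligible event, that $\mathbf G(u)$ and $\mathbf G(v)$ are small and that $G_k(u),G_k(v)\ge\frac{15}{16}xB$. Then
\[
|D_k(u)\cup D_k(v)|+|D_k(u)\cap D_k(v)|\ge\big(\tfrac98+\tfrac34\big)xB .
\]
Moreover, $\kappa\ge1$ by Lemma~\ref{lem:early}d). So one of the following three cases occurs.
\begin{itemize}
\item We have $\kappa\ge2$ and $|D_k(\{u,v\})|\ge\frac{15}{16}xB$. By Lemmas~\ref{lem:tail}b) and~\ref{lem:early}c), this has probability at most $n^{-15a/16-2+o(1)}$.
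\item We have $\kappa\ge1$ and $|D_k(\{u,v\})|\ge\frac98xB$. In the same way, this has probability at most $n^{-9a/8-1+o(1)}$.
\item We have $\kappa=1$ and $|D_k(u)\cap D_k(v)|\ge\frac34xB$. By Lemma~\ref{lem:early}d), the unique collision $w\in V_i$, $1\le i\le k$, then satisfies $G_{k-i}(w)\ge\frac34xB\ge\frac32x2^{k-i}$. A given $w$ has both slots in a given set of size at most $2L$ with probability at most $(2L/n)^2$, and its descendants depend only on later slots. So this case has probability at most
\[
kn(2L/n)^2n^{-3a/2+o(1)}=n^{-3a/2-1+o(1)} .
\]
\end{itemize}
For $a\in[1/4,4]$, each of $2+15a/16$, $1+9a/8$ and $1+3a/2$ is at least $2\min\{a,1\}+1/8$. Since $p^2+n^{-2}=n^{-2\min\{a,1\}+o(1)}$, this proves \eqref{eq:meet}.

\paragraph{The second moment of $\pi$.}
The set $D_1(u)$ contains each member of $V_1$ independently with probability $\delta=2/n-1/n^2$. Let $A,A'$ be two independent copies of $D_1(u)$, also independent of $\cG$. Then
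\[
\E[\pi^2]=P\big(D_{t-1}(A)=D_{t-1}(A')=V_t\big).
\]
We compare $(A,A')$ with $(D_1(u),D_1(v))$. In both pairs the members of $V_1$ behave independently, with the following probabilities.
\[
\begin{array}{c|ccc}
&\text{in neither set}&\text{only in a specified set}&\text{in both sets}\\\hline
(A,A')&(1-1/n)^4&\delta(1-\delta)&\delta^2\\
(D_1(u),D_1(v))&(1-2/n)^2&2/n-3/n^2&2/n^2
\end{array}
\]
The ratios of the two rows are $1+O(n^{-2})$, $1+O(n^{-1})$ and at most $2$. So for all sets $H,H'\subseteq V_1$ of size at most $L$,
\[
P(A=H,\ A'=H')\le(1+O(L/n))\,2^{|H\cap H'|}\,P(D_1(u)=H,\ D_1(v)=H').
\]
Wop $|A|,|A'|\le L$, and $P(|A\cap A'|\ge3)\le n^3\delta^6=O(n^{-3})$. If $D_1(u)$ and $D_1(v)$ intersect, then $u$ and $v$ meet. Therefore
\[
\E[\pi^2]\le(1+O(L/n))\Big(P(\cC_u\cap\cC_v,\ u,v\text{ do not meet})+4P(\cC_u\cap\cC_v,\ u,v\text{ meet})\Big)+O(n^{-3}).
\]
Together with \eqref{eq:disjoint} and \eqref{eq:meet}, this gives the last claim.\qed

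\subsection{Proof of Lemma \ref{lem:slow}}\label{ss:slow}

For $0\le s\le m$ call $v\in V_s$ \emph{dead}, \emph{slow} or \emph{fast} according to whether $G_{m-s}(v)$ is zero, lies in $(0,yB]$, or exceeds $yB$. Let $Q_s$ be the number of slow members of $V_s$, so that $Q_0=Q(y)$. Write $\mu=\mu(y)=\Theta(1)$ and set
\[
h=\lceil3\ln L/\ln(1/\gamma)\rceil=O(\ln\ell),\qquad\text{so that}\quad\gamma^{-h}=\Theta(L^3).
\]
We first show that $Q_h$ is concentrated. Then we follow the slow individuals back from $V_h$ to $V_0$.

\paragraph{$Q_h$ is concentrated.}
We use a theorem of Fleischmann and Wachtel~\cite[Thm.~4]{FW}. For our offspring distribution it states that $P(0<Z_r\le b)=(1+o(1))P(0<W<b2^{-r})$ whenever $b\to\infty$ and $b2^{-r}\to0$. With \eqref{eq:left} we obtain, uniformly for $0\le s\le h$,
\[
P(0<Z_{m-s}\le yB)=(1+o(1))F(2^{s-j}y)=(1+o(1))\gamma^{-s}\mu/n .
\]
By \eqref{eq:persist}, the event that $v\in V_s$ is slow although $G_r(v)>yB$ for some $r\le m-s$ has negligible probability. Outside this event, a slow individual has a family of total size at most $(m+1)yB\le L$. The same applies to $(Z_r)$. So Lemma~\ref{lem:early}a), with $m-s$ in place of $m$, yields
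\begin{equation}\label{eq:EQ}
\E[Q_s]=(1+o(1))\gamma^{-s}\mu\qquad\text{for }0\le s\le h .
\end{equation}
The case $s=0$ is the first claim of the lemma.

Let $u,v\in V_h$ be distinct. By Lemma~\ref{lem:early}b), the probability that both are slow and do not meet is $(1+o(1))(\gamma^{-h}\mu/n)^2$. If both are slow and they meet, then $\kappa\ge1$ and $0<|D_{m-h}(\{u,v\})|\le2yB$. The latter event implies that $G_{m-h}(u)$ or $G_{m-h}(v)$ lies in $(0,2yB]$. By \eqref{eq:EQ}, applied with $2y$, it has probability $O(L^3/n)$. So by Lemma~\ref{lem:early}c), the probability that $u$ and $v$ are slow and meet is $O(L^5/n^2)$. Summing over all pairs gives $\Var(Q_h)=o(L^6)$. By Chebyshev's inequality,
\begin{equation}\label{eq:Qh}
\gamma^hQ_h-\mu\to0\qquad\text{in probability}.
\end{equation}

\paragraph{The fraction of dead individuals.}
Let $f(z)=e^{2(z-1)}$, and consider a fixed set of $(1-z)n$ members of $V_s$. The expected fraction of $V_{s-1}$ with no child in this set is $(1-1/n)^{2(1-z)n}=f(z)+O(1/n)$. Changing one slot changes the number of such individuals by at most $1$. By the bounded differences inequality,
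\begin{equation}\label{eq:missed}
\text{wop the fraction of $V_{s-1}$ with no child in the set is }f(z)+O(n^{-1/3}).
\end{equation}
The types of the members of $V_s$ depend only on the slots of $V_{s+1},\dots,V_m$, so they are independent of the slots of $V_s$. Let $d_s$ be the fraction of dead individuals in $V_s$. Then $d_m=0$, and by \eqref{eq:missed} wop $d_{s-1}=f(d_s)+O(n^{-1/3})$ for all $1\le s\le m$. The function $f$ maps $[0,1/4]$ into $[0,0.23]$, it satisfies $0<f'\le1/2$ there, and $f(q)=q$. Hence wop $|d_s-q|\le2^{-(m-s)}+O(n^{-1/3})$ for all $s$. Since $\zeta>1/3$, we get $d_s=q+O(n^{-1/3})$ for all $s\le h$.

\paragraph{The backward branching process.}
Let $1\le s\le h$ and condition on the slots of $V_{s+1},\dots,V_m$. By the previous paragraph, \eqref{eq:EQ} and Markov's inequality, with probability $1-O(1/L)$ we have $d_s=q+O(n^{-1/3})$ and $Q_s\le L^4$. Assume this. Then $V_s$ has $(1-q)n+O(n^{2/3})$ fast members.

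We first reveal the slots of the fast members. Every parent of a fast individual is fast. By \eqref{eq:missed}, the set $H\subseteq V_{s-1}$ of individuals without a fast child has size $qn+O(n^{2/3})$ wop.

Next we reveal the $2Q_s$ slots of the slow members of $V_s$. With probability $1-O(L^8/n)$ they point to distinct individuals. In that case every member of $H$ has at most one child that is not dead. It is slow if one of these slots points to it, and dead otherwise. So $Q_{s-1}$ equals the number of these slots that point into $H$, and that number has distribution $\Bin(2Q_s,|H|/n)$. It follows that the conditional distribution of $Q_{s-1}$ is within total variation distance $O(L^4n^{-1/3})$ of $\Bin(2Q_s,q)$.

Let $\beta(z)=(1-q+qz)^2$ be the generating function of $\Bin(2,q)$. We have shown that, uniformly in $z\in[0,1]$ and $1\le s\le h$,
\[
\E\big[z^{Q_{s-1}}\big]=\E\big[\beta(z)^{Q_s}\big]+O(1/L).
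\]
We start at $z=0$ and iterate. Since $\beta^{(h)}(0)=1-e_h$,
\[
P(Q_0=0)=\E\big[(1-e_h)^{Q_h}\big]+O(h/L).
\]
By \eqref{eq:theta} and \eqref{eq:Qh}, we have $e_h\to0$ and $e_hQ_h-\theta\mu\to0$ in probability. So the right-hand side is $e^{-\theta\mu}+o(1)$, as claimed.\qed

\end{document}
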